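\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\lab}{\operatorname{lab}}

\begin{document}

\title{The Exponent $3/4$ for Sums of Two Products\\ in Finite Fields Is Sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $A\subseteq\F_q$ has more than $q^{3/4}$ elements, then every nonzero element of $\F_q$ has the form $ab+cd$ with $a,b,c,d\in A$. Hart and Iosevich, who proved this, conjectured that $3/4$ can be replaced by $1/2+\varepsilon$. We show that the exponent cannot be lowered at all, and we determine two related exponents.
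First, we label an orbit of a Singer subgroup cyclically and reduce the equation $u+v=w$ on it to the fixed points of a M\"obius transformation. For every fourth power $q$ of a prime power, this gives sets $A$ with $|A|>\frac12(q^{3/4}-q^{1/2})$ for which $AA+AA$ omits a nonzero element. For odd $q$, one may take $A$ to be the set of $n$th powers for a suitable $n$, so the exponent in Small's theorem on sums of two powers is also sharp.
Second, the same labeling gives smooth plane curves of degree $4(q^{1/4}+1)$ without rational points, for every odd fourth power $q$. Hence the least degree $D(q)$ of such a curve satisfies $\liminf\log_qD(q)=1/4$, which closes the gap between $1/4$ and $1/3$ left by Yekhanin.
Third, for odd square $q$ and even $d$, a quadratic character gives sets of $q^{(d+1)/2}$ points of $\F_q^d$ that avoid a prescribed nonzero distance for an elliptic quadratic form. This is optimal within a factor of two.
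All three constructions use subfields. The corresponding questions over prime fields remain open.
\end{abstract}

\section{Introduction}\label{S:Introduction}

Let $q$ be a prime power. For $A\subseteq\F_q$, put
\[
 AA+AA=\{ab+cd:a,b,c,d\in A\}.
\]
A basic covering problem in sum-product theory asks how large $A$ must be to force $\F_q^*\subseteq AA+AA$. We write $\tau(q)$ for the largest size of a set for which this inclusion fails. A subfield shows that $\tau(q)\ge q^{1/2}$ when $q$ is a square.

Bourgain showed that sums of three products cover the field once $|A|\ge Cq^{3/4}$~\cite{Bourgain}. Hart and Iosevich then proved that $\tau(q)\le q^{3/4}$~\cite{HI}. They conjectured that subfields indicate the true order of magnitude, that is,
\begin{equation}\label{E:conjecture}
 \tau(q)\le C_\varepsilon\, q^{1/2+\varepsilon}\qquad\text{for every }\varepsilon>0;
\end{equation}
see also~\cite{CEHIK}. With more summands the subfield threshold is correct: Glibichuk and Rudnev proved that ten products suffice when $|A|>q^{1/2}$~\cite{GR}. The upper bound of Hart and Iosevich is a special case of a theorem on dot products of an arbitrary subset of $\F_q^2$. That theorem is sharp~\cite{HIKR}, but its sharpness does not decide what happens for Cartesian products $A\times A$.

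If $A$ is the set of $n$th powers, then $AA=A$, and the problem becomes one about diagonal curves. Small deduced from the Weil bound that every element of $\F_q$ is a sum of two $n$th powers when $q>(n-1)^4$~\cite{Small}. The same fourth power appears in work on sum-free subgroups~\cite{AB,Alm}. Yekhanin studied the least degree $D(q)$ of a smooth projective plane curve over $\F_q$ with no rational point~\cite{Yekhanin}. He proved
\begin{equation}\label{E:yekhanin}
 \frac14\le\liminf_{q\to\infty}\log_qD(q)\le\frac13
\end{equation}
by constructing pointless Fermat curves $X^n+Y^n+Z^n=0$ with $n=q^{1/3+o(1)}$. For these curves, $-1$ is not a sum of two $n$th powers. His result therefore gives $\tau(q)\ge q^{2/3-o(1)}$ along a sequence of fields and already contradicts \eqref{E:conjecture}, although we have not seen this consequence stated. It is the strongest earlier lower bound that we know. The exponent of $\tau(q)$ was thus undetermined between $2/3$ and $3/4$.

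A parallel question concerns distances. Iosevich and Rudnev proved that a subset of $\F_q^d$ with at least $Cq^{(d+1)/2}$ points determines every nonzero distance~\cite{IR}, and the same holds for any nondegenerate quadratic form~\cite{Vinh}. The exponent is sharp in odd dimensions~\cite{HIKR}. In the plane, Murphy and Petridis found sets of $q^{4/3}$ points that omit some values of the form $X^2+Y^2$~\cite{MP}.

Our proof of Lemma~\ref{L:cap} follows an argument from Tang's constructions of almost perfect nonlinear permutations on $\Z_n$~\cite{Tang}. Tang labels projective points by a Singer orbit and bounds the solutions of a difference equation by the fixed points of a M\"obius transformation that is shown not to be the identity. In another construction, he separates the remaining solutions by a parity bit obtained from the quadratic character. We apply the first step to the equation $u+v=w$. This recovers the classical fact, due to Ebert~\cite{Ebert} and Kestenband~\cite{Kestenband}, that certain Singer orbits contain no three collinear points. A step resembling the second then uses the cyclic label to exclude the solutions that survive, at the cost of a constant factor. We obtain the following results.

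\begin{itemize}
\item Construction~\ref{Con:singer} associates a subset of $\F_q$ with each set of labels. For $q=r^4$, where $r$ is any prime power, Theorem~\ref{T:main} gives
\[
 \tfrac12\bigl(q^{3/4}-q^{1/2}\bigr)<\tau(q)<q^{3/4}.
\]
More generally, $\tau(q)>\frac16q^{1/2+1/(2k)}$ for $q=r^{2k}$ and $k\ge2$. Corollary~\ref{C:powers} gives the corresponding statements for sums of two powers and for the equation $a+b=cd$.

\item Construction~\ref{Con:curve} assigns different labels to the coefficients of a diagonal curve. By Theorem~\ref{T:degree}, we have $r+1<D(r^4)\le4(r+1)$ for every odd prime power $r$. The lower bound in \eqref{E:yekhanin} is attained in every characteristic.

\item Construction~\ref{Con:distance} uses only the quadratic character. Theorem~\ref{T:distance} shows that the exponent $(d+1)/2$ is sharp for elliptic forms in every even dimension. This does not include the sum of squares.
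\end{itemize}

Table~\ref{Tab:intro} places these results beside the earlier bounds known to us.

\begin{table}[htbp]
\centering
\caption{Earlier bounds and the exponents determined here}
\label{Tab:intro}
\footnotesize
\begin{tabular}{|c|c|c|}
\hline
\textbf{Exponent} & \textbf{Earlier bounds} & \textbf{Value} \\ \hline
$\limsup\log_q\tau(q)$ & between $2/3$ and $3/4$ \cite{Yekhanin,HI} & $3/4$ (Theorem~\ref{T:main}) \\ \hline
$\liminf\log_qD(q)$ & between $1/4$ and $1/3$ \cite{Yekhanin} & $1/4$ (Theorem~\ref{T:degree}) \\ \hline
Omitted distance, elliptic form & at most $(d+1)/2$ \cite{IR,Vinh} & $(d+1)/2$ (Theorem~\ref{T:distance}) \\ \hline
\end{tabular}
\end{table}

Section~\ref{S:Preliminaries} collects the definitions and proves the known bounds that our constructions match. Sections~\ref{S:Singer}, \ref{S:Curves}, and~\ref{S:Distances} treat sums of products, curves, and distances in turn. Section~\ref{S:Comparison} relates the constructions to earlier ones, and Section~\ref{S:Conclusion} lists what is left open. The appendix checks two examples over $\F_{81}$ by hand.

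\section{Preliminaries}\label{S:Preliminaries}

None of the results in this section is new. We include the short proofs so that both sides of each estimate can be checked here. The only substantial facts quoted are the Hasse--Weil bound and Weil's bound for Kloosterman sums.

\subsection{Sums of products and incidences}

\begin{definition}
The number $\tau(q)$ is the maximum of $|A|$ over all $A\subseteq\F_q$ with $\F_q^*\not\subseteq AA+AA$.
\end{definition}

\begin{lemma}\label{L:incidence}
Let $P$ be a nonempty set of points and $\mathcal L$ a set of lines in $\F_q^2$. If no point of $P$ lies on a line of $\mathcal L$, then $|P|(|\mathcal L|+q)\le q^3$.
\end{lemma}

\begin{proof}
Put $s=|P|$ and $s_\ell=|P\cap\ell|$. There are $q^2+q$ lines, each point lies on $q+1$ of them, and two points lie on exactly one. Thus $\sum_\ell s_\ell=(q+1)s$ and $\sum_\ell s_\ell^2=s^2+qs$. It follows that
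\[
 \sum_\ell\Bigl(s_\ell-\frac sq\Bigr)^2=qs-\frac{s^2}{q}.
\]
Each line of $\mathcal L$ contributes $s^2/q^2$ to the left side. Multiplying the resulting inequality by $q^2/s$ proves the lemma.
\end{proof}

\begin{corollary}[Hart and Iosevich \cite{HI}]\label{C:upper}
For every prime power $q$, we have $\tau(q)<q^{3/4}$.
\end{corollary}

\begin{proof}
Let $A$ be nonempty, and suppose that $t\ne0$ is not in $AA+AA$. The lines $aX+cY=t$ with $(a,c)\in(A\times A)\setminus\{(0,0)\}$ are distinct, and none of them meets $A\times A$. Lemma~\ref{L:incidence} gives $|A|^2(|A|^2-1+q)\le q^3$. Hence $|A|^4<q^3$.
\end{proof}

\subsection{Pointless plane curves}

\begin{definition}
A projective curve over $\F_q$ is \emph{pointless} if it has no $\F_q$-rational point. The least degree of a smooth pointless plane curve over $\F_q$ is denoted by $D(q)$.
\end{definition}

A smooth plane curve of degree $n$ has genus $(n-1)(n-2)/2$. By the Hasse--Weil bound~\cite{Stichtenoth}, it has at least $q+1-(n-1)(n-2)\sqrt q$ rational points. If it is pointless, then $(n-1)^2\ge(n-1)(n-2)>\sqrt q$. Therefore
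\begin{equation}\label{E:weil}
 D(q)>q^{1/4}+1.
\end{equation}

\subsection{Singer cycles and M\"obius transformations}

Let $L\subset K$ be finite fields. The quotient $K^*/L^*$ is the point set of a projective space over $L$. Multiplication by a primitive element of $K$ permutes these points in one cycle, called a \emph{Singer cycle}. If $L^*\le H\le K^*$, then $H/L^*$ is an orbit of a subgroup of the group generated by this cycle. A generator of $H$ labels the orbit by the residues modulo $|H/L^*|$.

A \emph{M\"obius transformation} over $K$ is a map $t\mapsto(at+b)/(ct+d)$ of $K\cup\{\infty\}$ with $ad\ne bc$. Unless it is the identity, it has at most two fixed points. We need the following instance.

\begin{lemma}\label{L:fixed}
A M\"obius transformation that fixes $\infty$, $0$, and $1$ is the identity.
\end{lemma}

\begin{proof}
The three conditions give $c=0$, $b=0$, and $a=d$, in that order.
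\end{proof}

\subsection{Elliptic quadratic forms}

Let $q$ be odd, let $d=2h$, and let $\delta$ be a nonsquare in $\F_q$. A quadratic form on $\F_q^d$ is \emph{elliptic} if it is nondegenerate of Witt index $h-1$. Equivalently, in suitable coordinates it is
\begin{equation}\label{E:elliptic}
 u^2-\delta v^2+x_1y_1+\dots+x_{h-1}y_{h-1}.
\end{equation}
A nonzero scalar multiple of an elliptic form is elliptic, since it has the same totally singular subspaces. We say that $W\subseteq\F_q^d$ \emph{avoids the distance} $t$ for $Q$ if $Q(z-z')\ne t$ for all $z,z'\in W$.

\begin{lemma}[see \cite{IR,Vinh}]\label{L:distance-upper}
If $Q$ is elliptic and $W$ avoids a distance $t\ne0$, then $|W|<2q^{(d+1)/2}$.
\end{lemma}

\begin{proof}
Let $\psi$ be a nontrivial additive character of $\F_q$, and put $B(\xi,z)=Q(\xi+z)-Q(\xi)-Q(z)$. For $U\subseteq\F_q^d$, write $\widehat U(\xi)=\sum_{z\in U}\psi(B(\xi,z))$. Let $S=\{z:Q(z)=t\}$.

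The form $u^2-\delta v^2$ vanishes only at the origin and takes each nonzero value $q+1$ times. Hence \eqref{E:elliptic} gives $\sum_z\psi(sQ(z))=-q^h$ for $s\ne0$. Detecting the condition $Q(z)=t$ by characters and completing the square, we obtain $|S|=q^{d-1}+q^{h-1}$ and
\[
 \widehat S(\xi)=-q^{h-1}\sum_{s\ne0}\psi\bigl(-st-Q(\xi)/s\bigr)\qquad(\xi\ne0).
\]
Weil's bound states that $|\sum_{s\ne0}\psi(as+b/s)|\le2\sqrt q$ unless $a=b=0$~\cite[Theorem~5.45]{LN}. Thus $|\widehat S(\xi)|\le2q^{h-1/2}$ for $\xi\ne0$. Counting the pairs in $W\times W$ with difference in $S$ and using Parseval's identity, we get
\[
 0=q^{-d}\sum_\xi\widehat S(\xi)|\widehat W(\xi)|^2
 \ge q^{-d}|S||W|^2-2q^{h-1/2}|W|.
\]
Since $|S|>q^{d-1}$, it follows that $|W|<2q^{h+1/2}$.
\end{proof}

\section{Sums of Two Products from Singer Cycles}\label{S:Singer}

The first construction takes place inside a multiplicative subgroup $H$ whose elements carry cyclic labels. Multiplication adds labels. We shall see that addition can lead back into $H$ only by preserving a label. The covering problem on $H$ then becomes a question about a sumset in a cyclic group.

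\subsection{The construction}

\begin{construction}\label{Con:singer}
Let $r$ be a prime power, let $k\ge2$, and put $q=r^{2k}$ and $K=\F_q$. Let $e=\gcd(k-1,k+1)$, so that $e=1$ for even $k$ and $e=2$ for odd $k$. Put
\[
 L=\F_{r^e},\qquad H=\{z\in K^*:z^{r^k+1}\in\F_r\},\qquad
 m=\frac{(r-1)(r^k+1)}{r^e-1}.
\]
Fix a generator $\beta$ of $H$, and define $\lab\colon H\to\Z_m$ by $\lab(\beta^i)=i\bmod m$. For $I\subseteq\Z_m$, let
\[
 A_I=\{0\}\cup\{z\in H:\lab(z)\in I\}.
\]
\end{construction}

The map $z\mapsto z^{r^k+1}$ is the norm from $K^*$ onto $\F_{r^k}^*$, so $H$ is a subgroup of order $(r-1)(r^k+1)$. On $L^*$, this norm equals $z^2$ if $k$ is even and $z^{r+1}$ if $k$ is odd. In both cases it takes values in $\F_r$, and hence $L^*\le H$. Thus $m=|H/L^*|\ge3$, and $\lab$ is a surjective homomorphism with kernel $L^*$. In particular,
\begin{equation}\label{E:size}
 |A_I|=(r^e-1)|I|+1,\qquad A_IA_I=A_{I+I}\quad(I\ne\varnothing).
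\end{equation}

The next lemma expresses the fact that the orbit $H/L^*$ is a cap. It is due to Ebert~\cite{Ebert} for even $k$ and to Kestenband~\cite{Kestenband} for odd $k$. For $k=2$, the orbit is an elliptic quadric in $\PG(3,r)$. We give a fixed-point proof in the manner of~\cite{Tang}.

\begin{lemma}\label{L:cap}
If $u$, $v$, and $u+v$ all lie in $H$, then they have the same label.
\end{lemma}

\begin{proof}
Put $w=u/v$, so that $w,w+1\in H$. It suffices to prove that $w\in L$. Indeed, $u/v$ and $(u+v)/v$ then lie in the kernel of $\lab$.

We may assume that $w\notin\F_r$. Write $w_i=w^{r^i}$. Then $w_0\ne w_1$ and $w_k\ne w_{k+1}$, so
\[
 M_1(t)=\frac{t+w_1}{t+w_0}\qquad\text{and}\qquad
 M_2(t)=\frac{t+w_k}{t+w_{k+1}}
\]
are M\"obius transformations over $K$. For $t\in\F_r$, the element $t+w$ is nonzero and has norm $(t+w_0)(t+w_k)$. It lies in $H$ exactly when this norm equals its own $r$th power, that is, when
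\[
 (t+w_0)(t+w_k)=(t+w_1)(t+w_{k+1}).
\]
This equation is equivalent to $M_1(t)=M_2(t)$. Hence $M_2^{-1}M_1$ fixes $0$ and $1$. It also fixes $\infty$, because $M_1(\infty)=M_2(\infty)=1$.

By Lemma~\ref{L:fixed}, we have $M_1=M_2$. Comparing zeros and poles gives $w_1=w_k$ and $w_0=w_{k+1}$. Thus $w$ is fixed by the $(k-1)$st and $(k+1)$st powers of the automorphism $z\mapsto z^r$. It is therefore fixed by the $e$th power, and $w\in L$.
\end{proof}

\subsection{The covering property}

\begin{theorem}\label{T:cover}
For every nonempty $I\subseteq\Z_m$,
\[
 (A_IA_I+A_IA_I)\cap H=\{z\in H:\lab(z)\in I+I\}.
\]
In particular, if $1\notin I+I$, then $\beta\notin A_IA_I+A_IA_I$.
\end{theorem}

\begin{proof}
By \eqref{E:size}, the set $A_IA_I$ equals $A_{I+I}$ and contains $0$. This gives the inclusion from right to left.

Conversely, let $z=u+v\in H$ with $u,v\in A_{I+I}$. If one summand is zero, then $z$ equals the other, so $\lab(z)\in I+I$. Otherwise $u$, $v$, and $u+v$ lie in $H$, and Lemma~\ref{L:cap} gives $\lab(z)=\lab(u)\in I+I$.
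\end{proof}

\subsection{Parameters and field orders}

\begin{proposition}\label{P:count}
The largest size of a set $I\subseteq\Z_m$ with $1\notin I+I$ is $\lfloor m/2\rfloor$. Exactly $2^{\lfloor m/2\rfloor}$ sets attain it, and they give distinct sets $A_I$.
\end{proposition}

\begin{proof}
The involution $i\mapsto1-i$ of $\Z_m$ has no fixed point for even $m$ and one fixed point for odd $m$. It therefore has $\lfloor m/2\rfloor$ orbits of size two. The condition $1\notin I+I$ says that $I$ contains no fixed point and at most one element of each of these orbits. Finally, $I=\lab(A_I\setminus\{0\})$, so $A_I$ determines $I$.
\end{proof}

\begin{theorem}\label{T:main}
Let $r$ be a prime power.
\begin{enumerate}
\item[(a)] If $q=r^{2k}$ with $k\ge2$, then $\tau(q)>\frac16q^{1/2+1/(2k)}$.
\item[(b)] If $q=r^4$, then
\[
 \tfrac12\bigl(q^{3/4}-q^{1/2}\bigr)
 <(r-1)\Bigl\lfloor\frac{r^2+1}{2}\Bigr\rfloor+1
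 \le\tau(q)<q^{3/4}.
\]
\end{enumerate}
Consequently, for every prime $p$,
\[
 \limsup_{s\to\infty}\frac{\log\tau(p^s)}{\log p^s}=\frac34 .
\]
\end{theorem}

\begin{proof}
Choose $I$ as in Proposition~\ref{P:count}. Theorem~\ref{T:cover} and \eqref{E:size} give
\[
 \tau(q)\ge(r^e-1)\lfloor m/2\rfloor+1.
\]
Since $m\ge3$, we have $\lfloor m/2\rfloor\ge m/3$. The right side therefore exceeds $(r-1)(r^k+1)/3>r^{k+1}/6$, which proves (a).

For $k=2$, we have $e=1$ and $m=r^2+1$, so $\lfloor m/2\rfloor\ge r^2/2$. This proves the lower bounds in (b), and the upper bound is Corollary~\ref{C:upper}. The last assertion follows from that corollary and from (b), with $r$ running through the powers of $p$.
\end{proof}

When $k=2$ and $r$ is odd, $m$ is even and each label has a parity. The norm of $\beta$ generates $\F_r^*$, so this parity is given by the quadratic character of the norm in $\F_r$. The even labels define a subgroup, which yields the following consequences.

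\begin{corollary}\label{C:powers}
Let $r$ be odd, $q=r^4$, and $n=2(r+1)$. Let $G$ be the group of nonzero $n$th powers in $\F_q$, so that $|G|=(r-1)(r^2+1)/2$.
\begin{enumerate}
\item[(a)] No element of $\beta G$ is a sum of two $n$th powers in $\F_q$.
\item[(b)] The equation $a+b=cd$ has no solution with $a,b,c,d\in\beta G$.
\end{enumerate}
\end{corollary}

\begin{proof}
The subgroup $H$ has index $r+1$ in $\F_q^*$. Hence $G=\langle\beta^2\rangle$ consists of the elements of $H$ with even label, and $\beta G$ consists of those with odd label. Part (a) is Theorem~\ref{T:cover} for $I=2\Z_m$.

In (b), the product $cd$ lies in $H$ and has even label. If $a+b=cd$, then Lemma~\ref{L:cap} forces $a$ to have even label as well, a contradiction.
\end{proof}

In part (a), we have $q=(n/2-1)^4$. Thus the hypothesis $q>(n-1)^4$ in~\cite{Small} cannot be weakened by more than a factor of $16+o(1)$.

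Part (b) is also of the largest possible order. If $B$ contains no solution of $a+b=cd$, then the lines $Y=dX-b$ with $b,d\in B$ miss $B\times B$. Lemma~\ref{L:incidence} gives $|B|<q^{3/4}$. Up to a constant, this is the bound of Gyarmati and S\'ark\"ozy~\cite{GS} for four equal sets.

\begin{example}\label{Ex:81}
For $r=3$ and $k=2$, the group $H$ consists of the twentieth roots of unity in $\F_{81}$, and $G$ consists of the tenth roots. For $A=G\cup\{0\}$, the set $AA+AA$ omits the square roots of $-1$. Table~\ref{Tab:sizes} lists the sizes obtained for some other values of $r$.
\end{example}

\begin{table}[htbp]
\centering
\caption{Sizes of the sets $A_I$ for $q=r^4$}
\label{Tab:sizes}
\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
$r$ & $q$ & $q^{1/2}$ & $|A_I|$ & $q^{3/4}$\\ \hline
$3$ & $81$ & $9$ & $11$ & $27$\\ \hline
$4$ & $256$ & $16$ & $25$ & $64$\\ \hline
$5$ & $625$ & $25$ & $53$ & $125$\\ \hline
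$7$ & $2401$ & $49$ & $151$ & $343$\\ \hline
$11$ & $14641$ & $121$ & $611$ & $1331$\\ \hline
$101$ & $104060401$ & $10201$ & $510101$ & $1030301$\\ \hline
\end{tabular}
\end{table}

\section{Pointless Plane Curves from Singer Labels}\label{S:Curves}

Corollary~\ref{C:powers} shows that $X^n+Y^n=\beta Z^n$ has no rational point with $Z\ne0$. This curve still has rational points on the line $Z=0$. The second construction removes the points on all three coordinate lines by using a larger exponent.

\subsection{The construction}

\begin{construction}\label{Con:curve}
Take $k=2$ in Construction~\ref{Con:singer}, so that $q=r^4$, $m=r^2+1$, and $|H|=(r-1)(r^2+1)$. Let $j$ be a positive divisor of $|H|$, and put $n=j(r+1)$. For integers $a_1,a_2,a_3$, let $\mathcal C$ be the projective plane curve
\[
 \beta^{a_1}X_1^n+\beta^{a_2}X_2^n+\beta^{a_3}X_3^n=0.
\]
\end{construction}

The degree $n$ divides $q-1$, so it is prime to the characteristic. The three partial derivatives therefore have no common projective zero, and $\mathcal C$ is smooth. The nonzero $n$th powers form the subgroup $\langle\beta^j\rangle$ of $H$. Put $\epsilon=|H|/2$ for odd $r$ and $\epsilon=0$ for even $r$. In both cases, $-1=\beta^\epsilon$.

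\subsection{The absence of rational points}

\begin{theorem}\label{T:pointless}
The curve $\mathcal C$ is pointless if both of the following conditions hold:
\begin{enumerate}
\item[(i)] $a_1,a_2,a_3$ are not all congruent modulo $\gcd(j,m)$;
\item[(ii)] $a_i-a_{i'}\not\equiv\epsilon\pmod j$ whenever $i\ne i'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $[x_1:x_2:x_3]$ is a rational point, and put $u_i=\beta^{a_i}x_i^n$. Then $u_1+u_2+u_3=0$, so at most one coordinate vanishes. Whenever $x_i\ne0$, we can write $u_i=\beta^{a_i+jb_i}$ with $b_i\in\Z$.

We first treat the case in which no coordinate vanishes. The elements $u_1$, $u_2$, and $u_1+u_2=-u_3$ then lie in $H$. Since $-1\in\F_r^*$ has label zero, Lemma~\ref{L:cap} shows that $u_1,u_2,u_3$ have the same label. Hence the three integers $a_i+jb_i$ are congruent modulo $m$. Reducing modulo $\gcd(j,m)$ contradicts (i).

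In the remaining case, $u_i=-u_{i'}\ne0$ for some $i\ne i'$. Then
\[
 a_i-a_{i'}+j(b_i-b_{i'})\equiv\epsilon\pmod{|H|}.
\]
Since $j$ divides $|H|$, this contradicts (ii).
\end{proof}

\subsection{Parameters and degrees}

\begin{theorem}\label{T:degree}
If $r$ is an odd prime power, then $r+1<D(r^4)\le4(r+1)$. If $r$ is an odd power of $2$, then $r+1<D(r^4)\le5(r+1)$. Consequently,
\[
 \liminf_{q\to\infty}\log_qD(q)=\frac14,
\]
and the same is true when $q$ is restricted to the powers of any fixed prime.
\end{theorem}

\begin{proof}
The lower bounds are \eqref{E:weil}. For the upper bounds, we choose parameters that satisfy Theorem~\ref{T:pointless}. Note that $m\equiv2\pmod8$ when $r$ is odd.

If $r\equiv1\pmod4$, then $8$ divides $|H|$. Take $j=4$ and $(a_1,a_2,a_3)=(0,1,2)$. Here $\gcd(j,m)=2$ and $\epsilon\equiv0\pmod4$, while the differences are $\pm1$ and $\pm2$.

If $r\equiv3\pmod4$, then $|H|\equiv4\pmod8$. Take $j=4$ and $(a_1,a_2,a_3)=(0,0,1)$. Here $\gcd(j,m)=2$ and $\epsilon\equiv2\pmod4$, while the differences are $0$ and $\pm1$.

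If $r=2^s$ with $s$ odd, then $5$ divides $m=4^s+1$. Take $j=5$ and $(a_1,a_2,a_3)=(0,1,2)$. Here $\gcd(j,m)=5$ and $\epsilon=0$, while the differences are $\pm1$ and $\pm2$.

Conditions (i) and (ii) hold in each case. Every characteristic contains infinitely many of these values of $r$, which together with \eqref{E:weil} proves the last assertion.
\end{proof}

\begin{example}\label{Ex:curve}
Let $\omega\in\F_{81}$ satisfy $\omega^2=-1$. The curve $X^{16}+Y^{16}+\omega Z^{16}=0$ is smooth and pointless over $\F_{81}$. It is the case $r=3$ above, because one can choose $\beta$ to be $\omega$ times a sixteenth power.
\end{example}

\section{Omitted Distances from the Quadratic Character}\label{S:Distances}

In the plane, a circle of an elliptic form is a coset of the norm-one subgroup of $\F_{q^2}^*$. When $q$ is a square, the quadratic character alone separates such a circle from a large additive subgroup. No labeling is needed.

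\subsection{The construction}

\begin{construction}\label{Con:distance}
Let $r$ be an odd prime power, $q=r^2$, and $d=2h\ge2$. Let $Q$ be an elliptic form on $\F_q^d$, and let $t\in\F_q^*$. Choose a nonsquare $\nu$ of $\F_r$, and choose coordinates in which the elliptic form $(\nu/t)Q$ is given by \eqref{E:elliptic}. Define
\[
 W=\{(u,v,x,y):u\in\F_r,\ v\in\F_q,\ x\in\F_q^{h-1},\ y=0\}.
\]
\end{construction}

The set $W$ is an additive subgroup of order $r\cdot q\cdot q^{h-1}=q^{(d+1)/2}$.

\subsection{The distance property}

\begin{theorem}\label{T:distance}
The set $W$ avoids the distance $t$. Hence the largest size of a subset of $\F_q^d$ that avoids $t$ for $Q$ is at least $q^{(d+1)/2}$ and less than $2q^{(d+1)/2}$.
\end{theorem}

\begin{proof}
Since $W$ is a subgroup, it suffices to show that $Q(z)\ne t$ for $z\in W$. The equation $Q(z)=t$ reads
\[
 u^2-\nu=\delta v^2.
\]
The left side is a nonzero element of $\F_r$, because $\nu$ is not a square in $\F_r$. Every element of $\F_r$ is a square in $\F_{r^2}$, so the left side has quadratic character $1$ in $\F_q$. The right side has character $0$ or $-1$. The equation therefore has no solution. The upper bound is Lemma~\ref{L:distance-upper}.
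\end{proof}

\begin{example}
Let $\F_9=\F_3(\omega)$ with $\omega^2=-1$. The element $1+\omega$ has order eight and is a nonsquare. For $Q(u,v)=u^2-(1+\omega)v^2$, the $27$ points of $\F_3\times\F_9$ avoid the distance $-1$.
\end{example}

\section{Comparison with Known Constructions}\label{S:Comparison}

The Fermat curves in~\cite{Yekhanin} have equal coefficients. For such a curve, the subgroup of $n$th powers must itself contain no solution of $u+v+w=0$. Over $\F_{r^4}$, Lemma~\ref{L:cap} reduces this requirement to the same one over $\F_r$. If the subfield needs index $r^\theta$, then the resulting index is about $q^{(1+\theta)/4}$, and repeating the reduction leads to the fixed point $\theta=1/3$.

Our subgroups do not pay for the subfield in this way. The group $G$ in Corollary~\ref{C:powers} contains all of $\F_r^*$, and it has many solutions of $u+v=w$. These solutions never change the label, so one parity bit keeps $G+G$ away from $\beta G$. This accounts for the passage from $2/3$ to $3/4$. It also means that our results give no new sum-free subgroups in the sense of~\cite{AB,Alm}.

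The constant $1/2$ in Theorem~\ref{T:main}(b) is a limit of the method. If $A$ contains more than half of $H$, then $A$ meets $z(A\cap H)^{-1}$ for every $z\in H$. In that case $AA$ already contains $H$.

The example of Murphy and Petridis~\cite{MP} concerns the sum of two squares, whereas Theorem~\ref{T:distance} concerns elliptic forms. When $q$ is a square, the sum of an even number of squares is hyperbolic. Theorem~\ref{T:distance} therefore does not improve their exponent $4/3$ for that form. It does show that any general improvement of the exponent $(d+1)/2$ in even dimensions must distinguish the two types of forms.

\section{Conclusion}\label{S:Conclusion}

We determined the exponent in the covering problem for sums of two products. The bound $q^{3/4}$ of Hart and Iosevich is attained within a factor of $2+o(1)$ whenever $q$ is a fourth power, in every characteristic. The proof combined a cyclic labeling of a Singer orbit with a fixed-point argument for a M\"obius transformation. The same labeling showed that the lower bound in Yekhanin's estimate \eqref{E:yekhanin} is the true value. A separate character argument gave the exact exponent for an omitted distance of an elliptic form.

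Our constructions do not decide whether \eqref{E:conjecture} holds over prime fields, over their quadratic extensions, or over extensions of odd degree. We also leave open the best constants in Theorems~\ref{T:main} and~\ref{T:degree}, and the exponent for an omitted distance of the sum of squares in even dimensions.

\section{Appendix}\label{S:Appendix}

We verify Examples~\ref{Ex:81} and~\ref{Ex:curve} without using Lemma~\ref{L:cap}. Since $3$ has order four modulo $5$, we have $\F_{81}=\F_3(\zeta)$ for a primitive fifth root of unity $\zeta$. Represent $\sum_{i=0}^4c_i\zeta^i$ by the vector $(c_0,\dots,c_4)\in\F_3^5$. Two vectors represent the same element exactly when they differ by a multiple of $(1,1,1,1,1)$.

The set $A=\{0\}\cup\{\pm\zeta^i:0\le i\le4\}$ is closed under multiplication. Every element of $AA+AA=A+A$ has a representative with at most two nonzero entries. The Gauss sum $\omega=\zeta-\zeta^2-\zeta^3+\zeta^4$ satisfies $\omega^2=5=-1$, and its three representatives are
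\[
 (0,1,2,2,1),\qquad(1,2,0,0,2),\qquad(2,0,1,1,0).
\]
Each has at least three nonzero entries. Thus $\pm\omega\notin AA+AA$.

The nonzero sixteenth powers in $\F_{81}$ are the elements $\zeta^i$. A point of $X^{16}+Y^{16}+\omega Z^{16}=0$ with $Z\ne0$ would place $-\omega$ in $A+A$. A point with $Z=0$ would make $-1$ a fifth root of unity. Neither is possible.

\end{document}
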